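\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\RT}{\mathsf{RT}^2_2}
\newcommand{\DCT}{\mathsf{DCT}'}
\newcommand{\RAN}{2\text{-}\mathsf{RAN}}
\newcommand{\WWKL}{2\text{-}\mathsf{WWKL}}

\title[Dominated convergence and Ramsey's theorem]{Dominated convergence, weak K\H{o}nig's lemma and Ramsey's theorem for pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

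\begin{abstract}
We show that weak K\H{o}nig's lemma and Ramsey's theorem for pairs, taken together, do not prove the dominated convergence theorem. Specifically, $\WKL+\RT$ has an $\omega$-model that contains no $2$-random set and not even a Demuth random one. Unprovability was known for each of the two axioms on its own, by results of Avigad, Dean and Rute and of Liu. We also show that the separation is narrow: every $\omega$-model of $\WKL+\RT$ contains sets that are $2$-random up to any prescribed iterated logarithm in Kolmogorov complexity.
\end{abstract}

\maketitle

\section{Introduction}

The dominated convergence theorem allows us to exchange an integral with a pointwise limit. Read in the contrapositive, it is an existence statement: if the integrals of uniformly bounded functions on a probability space stay away from zero, then there is a point at which the functions do not tend to zero. One can ask how hard it is to find such a point. Reverse mathematics turns this into a question about the set existence axioms that are needed over a base theory~$\RCA$, which provides the computable sets only (see~\cite{simpson09,dzhafarov-mummert} for background). Let $\DCT$ be the version of dominated convergence in which the limit function is given in advance. J.~Avigad, E.~Dean and J.~Rute~\cite{adr} have shown that $\DCT$ is equivalent to the principle $\WWKL$, which provides paths through $\Delta^0_2$-trees of positive measure. It is also equivalent to the conjunction of $\Sigma^0_2$-collection with the principle~$\RAN$, by which every~$X$ admits a set that is $2$-random relative to~$X$ (i.\,e., Martin-L\"of random relative to the Turing jump~$X'$). All of these are strictly weaker than arithmetical comprehension. The two most prominent axioms in this region are weak K\H{o}nig's lemma and Ramsey's theorem for pairs. The former asserts that infinite binary trees have paths, and it yields the system~$\WKL$ when it is added to~$\RCA$. The latter is denoted by~$\RT$ and asserts that each colouring $f:[\mathbb N]^2\to\{0,1\}$ has an infinite homogeneous set.

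It is known that neither axiom implies dominated convergence. For~$\WKL$, this holds because there is an $\omega$-model that consists of low sets (see Theorem~3.8 of~\cite{adr}). For~$\RT$, it follows from a theorem of L.~Liu~\cite{liu15}, who has constructed an $\omega$-model without Martin-L\"of random sets. These results leave open whether the two axioms suffice when they are combined. In Section~\ref{sect:model}, we settle this question by proving
\begin{equation}\label{eq:main}
\WKL+\RT\nvdash\RAN\qquad\text{and hence}\qquad\WKL+\RT\nvdash\DCT.
\end{equation}
The failure is quite concrete. We find a computable sequence of clopen sets $U_s\subseteq 2^\omega$ of measure at least~$1/2$ and an $\omega$-model of $\WKL+\RT$ such that each set in the model lies in only finitely many~$U_s$. The model contains no Demuth random set, which is stronger than the absence of $2$-random ones.

Neither of the cited arguments applies to the combined theory. Every $\omega$-model of~$\RT$ contains sets that are not~$\Delta^0_2$, as shown by C.~Jockusch~\cite{jockusch72}, while every $\omega$-model of~$\WKL$ contains Martin-L\"of random sets. First-order strength is of no help either, since $\RT$ implies $\Sigma^0_2$-collection~\cite{hirst87}, over which $\RAN$ is $\Pi^1_1$-conservative by work of C.~Conidis and T.~Slaman~\cite{conidis-slaman}. Furthermore, $\RT$ does prove the best-known combinatorial consequence of~$\RAN$, namely the rainbow Ramsey theorem for pairs (see~\cite{csima-mileti,conidis-slaman}).

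In fact, the combined theory comes very close to proving $2$-randomness. Recall that $Z$ is $2$-random precisely if the prefix-free complexity of its initial segments satisfies $K^{\emptyset'}(Z[n])\geq n-O(1)$ (see~\cite{downey-hirschfeldt} for all facts about algorithmic randomness that we use). In Section~\ref{sect:almost}, we show that any $\omega$-model of $\WKL+\RT$ contains, for each~$k$, a set~$Z$ with
\begin{equation}\label{eq:almost}
K^{\emptyset'}(Z[n])\geq n-\log^{(k)}n\quad\text{for almost all~$n$},
\end{equation}
where $\log^{(k)}$ is the $k$-th iterate of the binary logarithm. In particular, one cannot obtain~(\ref{eq:main}) by omitting the sets of effective Hausdorff dimension one relative to~$\emptyset'$.

Our proof of~(\ref{eq:main}) has a finite and an infinite part. In Section~\ref{sect:dense}, we construct finite families of small sets that cover a probability space and can be made to keep this property through any given number of applications of Ramsey's theorem. Here we rely on the homogeneous dual Ramsey theorem, which was asked for by A.~Kechris, M.~Soki\'c and S.~Todor\v{c}evi\'c~\cite{kst} and is proved in the recent preprint~\cite{hdr} (which also reports an independent announcement by R.~Bourneuf, A.~Kiladjian and S.~Thomass\'e). From these families we obtain a randomness test and an associated class of `tame' oracles, all of which fail the test. In Section~\ref{sect:traces}, we show that tameness depends only on the growth of the functions that an oracle computes. Weak K\H{o}nig's lemma can then be handled by the hyperimmune-free basis theorem of Jockusch and R.~Soare~\cite{jockusch-soare}. This technique, in which a witness is recovered from any function that dominates it, has been applied to descending sequences in linear orders by A.~Freund and P.~Uftring~\cite{freund-uftring}. Finally, Section~\ref{sect:model} shows that Ramsey's theorem preserves tameness.

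\section{Dense families of small sets}\label{sect:dense}

In this section, we establish the finite combinatorics behind our separation. The later sections depend only on Definition~\ref{def:dense}, Lemma~\ref{lem:dense} and Corollary~\ref{cor:clopen}.

By a family on a non-empty set~$\Omega$, we mean a finite set of subsets of~$\Omega$. We say that it covers if its union is equal to~$\Omega$. Colourings take values in~$\{0,1\}$. The following is a variant of the density notions that go back to J.~Paris~\cite{paris78}.

\begin{definition}\label{def:dense}
A family~$\mathcal K$ is $0$-dense if it covers. It is $(d+1)$-dense if every colouring of~$[\mathcal K]^2$ admits a homogeneous subfamily that is $d$-dense.
\end{definition}

Given families $\mathcal K$ and $\mathcal L$ on possibly different sets, we say that an injection $\mathcal K\to\mathcal L$ preserves covers if it maps each covering subfamily onto a covering subfamily.

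\begin{lemma}\label{lem:dense}
The following holds for all~$d\in\mathbb N$:
\begin{enumerate}[label=(\alph*)]
\item If $\mathcal K$ is $d$-dense and some injection $\iota:\mathcal K\to\mathcal L$ preserves covers, then $\mathcal L$ is $d$-dense. This applies, in particular, when we have $\mathcal K\subseteq\mathcal L$.
\item Any $(d+1)$-dense family is $d$-dense.
\item Assume that $\mathcal K$ is $(d+1)$-dense and that each covering subfamily has at least three members. Then $\mathcal K\backslash\{v\}$ is $d$-dense for any~$v\in\mathcal K$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove~(a) by induction, where the base case is immediate. In the step, we pull a colouring of~$[\mathcal L]^2$ back along~$\iota$ and obtain a $d$-dense homogeneous $\mathcal H\subseteq\mathcal K$. Its image is homogeneous and also $d$-dense, by the induction hypothesis for the restriction of~$\iota$. Part~(b) follows from~(a) if we consider a constant colouring. For~(c), we colour each pair according to whether~$v$ is one of its members. A $d$-dense homogeneous family covers by~(b). It thus has at least three members, so that one of its pairs omits~$v$. Due to homogeneity, all of its pairs do.
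\end{proof}

An ordered space is a non-empty finite linear order with a probability measure~$\mu$ that gives a positive rational weight to each point. A morphism $\pi:B\to A$ of ordered spaces is a surjection with
\begin{equation*}
\mu\big(\pi^{-1}(a)\big)=\mu(\{a\})\qquad\text{and}\qquad a<a'\ \Rightarrow\ \min\pi^{-1}(a)<\min\pi^{-1}(a')
\end{equation*}
for all $a,a'\in A$. Morphisms are closed under composition. When a finite product of ordered spaces is equipped with the product measure and the lexicographic order, each projection is a morphism.

The homogeneous dual Ramsey theorem (Theorem~2 of~\cite{hdr}) entails that the naturally ordered finite Boolean algebras with a strictly positive rational probability measure form a Ramsey class (see the introduction of~\cite{hdr} or Section~3 of~\cite{ergodicity}). If we pass from algebras to their atoms and reverse the order of the latter, embeddings turn into morphisms in the opposite direction. So the result reads as follows.

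\begin{theorem}[\cite{hdr}]\label{thm:hdr}
For any ordered spaces $A$ and~$B$, there is an ordered space~$C$ with the following property. Given any colouring of the morphisms $C\to A$, we find a morphism $\pi:C\to B$ such that $\rho\circ\pi$ has the same colour for all morphisms $\rho:B\to A$.
\end{theorem}

As usual, one can treat finitely many spaces $A_1,\ldots,A_m$ at once, with a colour that may depend on the space. For this purpose, put $C_0=B$ and let $C_l$ be given by the theorem for $A_l$ and~$C_{l-1}$. Starting with $C=C_m$, one successively chooses morphisms $C_l\to C_{l-1}$ and pulls the remaining colourings back along them.

A family on an ordered space is called $\varepsilon$-small if all of its members have measure at most~$\varepsilon$. We want to show that there are $d$-dense families that are arbitrarily small. Theorem~\ref{thm:hdr} will reduce this task to colourings that depend only on the measure of the intersection of two sets. To make this precise, we fix a rational $\varepsilon\in(0,1/2)$. For rational $x\in(\varepsilon^2,\varepsilon)$, let $P_x$ be the ordered space with points
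\begin{equation*}
(1,1)<(0,1)<(1,0)<(0,0),
\end{equation*}
which have weights $x$, $\varepsilon-x$, $\varepsilon-x$ and $1-2\varepsilon+x$, respectively.

\begin{definition}
A configuration consists of an ordered space~$B$ and sets $J_0,\ldots,J_{r-1}\subseteq B$ such that all $i<j<r$ admit a number~$x_{ij}$ for which the characteristic functions yield a morphism
\begin{equation*}
\rho_{ij}:B\to P_{x_{ij}}\quad\text{with}\quad\rho_{ij}(z)=\big(\chi_{J_i}(z),\chi_{J_j}(z)\big).
\end{equation*}
The numbers $x_{ij}=\mu(J_i\cap J_j)$ are called the parameters of the configuration. The latter is $d$-dense if the family $\{J_i\,|\,i<r\}$ is.
\end{definition}

A very small family can be enlarged in such a way that all parameters are close to a prescribed value and can be varied independently. This is the idea behind the next result.

\begin{proposition}\label{prop:config}
Assume that there is a $d$-dense and $\delta$-small family for every~$\delta>0$. If $D\subseteq\mathbb Q$ is dense in a non-empty open interval $I\subseteq(\varepsilon^2,\varepsilon)$, then there is a $d$-dense configuration with all parameters in~$D$.
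\end{proposition}
\begin{proof}
By the intermediate value theorem, we find a $w\in(0,\varepsilon)$ with
\begin{equation}\label{eq:w}
w+(1-w)\cdot p^2\in I\quad\text{for}\quad p=\frac{\varepsilon-w}{1-w}\in(0,1).
\end{equation}
Let $\delta\in(0,1/2)$ be sufficiently small, in a sense that will depend only on $\varepsilon,w$ and~$I$. Take a $d$-dense and $\delta$-small family with distinct members $S_0,\ldots,S_{r-1}$ on some space~$\Omega$. Writing $r=\{0,\ldots,r-1\}$, we put
\begin{align*}
B&=\big\{z\subseteq r\,\big|\,z\cap y\neq\emptyset\text{ for all $y\subseteq r$ with }\textstyle\bigcup_{i\in y}S_i=\Omega\big\},\\
J_i&=\{z\in B\,|\,i\in z\}.
\end{align*}
The set~$B$ is closed under supersets and contains $z_a=\{i<r\,|\,a\in S_i\}$ for each $a\in\Omega$. As $\delta<1/2$ ensures that covers have at least three members, it also contains any~$z$ with $|r\backslash z|\leq 2$. In particular, the sets~$J_i$ are distinct. The injection $S_i\mapsto J_i$ preserves covers by the definition of~$B$. So the~$J_i$ form a $d$-dense family on~$B$. It remains to define an order and a measure.

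We order~$B$ in such a way that its first elements are $r,r\backslash\{0\},\ldots,r\backslash\{r-1\}$, in this order. For $i<j$, the map $\rho_{ij}$ assumes the values $(1,1)$, $(0,1)$ and~$(1,0)$ for the first time at $r$, $r\backslash\{i\}$ and $r\backslash\{j\}$, respectively. The value $(0,0)$ is assumed at $r\backslash\{i,j\}$ but at none of the first $r+1$ elements. Thus $\rho_{ij}$ is surjective and satisfies the order condition on morphisms.

Towards the measure, we choose a random $z\in B$ as follows. With probability~$w$, we take $z=r$. With probability~$\delta$, we pick~$z$ uniformly from~$B$. In the remaining case, we take $z=z_a\cup R$. Here $a$ is chosen according to the measure on~$\Omega$, while $R$ contains each $i<r$ with some probability~$p_i$, and all these choices are independent. For $i\neq j$, we obtain
\begin{align*}
\Pr(i\in z)&=w+\delta u_i+(1-w-\delta)\cdot\big(\mu(S_i)+(1-\mu(S_i))\cdot p_i\big),\\
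\Pr(i,j\in z)&=w+\delta u_{ij}+(1-w-\delta)\cdot(p_ip_j+\theta_{ij}),
\end{align*}
where $u_i,u_{ij}\in[0,1]$ come from the uniform distribution and where we have $0\leq\theta_{ij}\leq\mu(S_i\cup S_j)\leq2\delta$. Let $p_i$ be determined by the equation $\Pr(i\in z)=\varepsilon$. As $\delta$ tends to zero, $p_i$ tends to~$p$, uniformly in~$i$ and in the chosen family. For small~$\delta$, we thus have $p_i\in(0,1)$, and~(\ref{eq:w}) yields $\Pr(i,j\in z)\in I$ for all $i<j$. Let $\nu\in\mathbb R^B$ be the distribution of~$z$, and note that all its entries are positive.

In order to move the parameters into~$D$, we consider the linear map~$L$ that sends $\xi\in\mathbb R^B$ to the tuple of the numbers
\begin{equation*}
L(\xi)_y=\textstyle\sum_{z\in B,\,y\subseteq z}\xi(z)\quad\text{for $y\subseteq r$ with $|y|\leq 2$}.
\end{equation*}
This map is surjective. Otherwise, some non-zero multilinear polynomial of degree at most two would vanish on the characteristic vectors of all~$z\in B$, and hence on all vectors in $\{0,1\}^r$ with at most two zeros. Replacing each variable~$t$ by $1-t$, we would get a polynomial of the same kind that vanishes on all vectors with at most two ones. But evaluation at these vectors shows that the constant, linear and quadratic coefficients are zero.

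It follows that $L$ is an open map. As $D$ is dense in~$I$, we can thus perturb~$\nu$ into a vector~$\xi$ with positive entries such that we have
\begin{equation*}
L(\xi)_\emptyset=1,\qquad L(\xi)_{\{i\}}=\varepsilon,\qquad L(\xi)_{\{i,j\}}\in D\cap I\quad\text{for }i\neq j.
\end{equation*}
The fibre of~$L$ over the rational point~$L(\xi)$ is defined by rational linear equations, so that its rational points are dense in it. Hence we may assume that $\xi$ is rational. With $\xi$ as the measure on~$B$, each $\rho_{ij}$ is a morphism onto $P_x$ for $x=L(\xi)_{\{i,j\}}$.
\end{proof}

We can now derive the main result of this section.

\begin{theorem}\label{thm:dense}
For all $d\in\mathbb N$ and $\varepsilon>0$, there is a $d$-dense and $\varepsilon$-small family on some ordered space.
\end{theorem}
\begin{proof}
We argue by induction on~$d$, simultaneously for all~$\varepsilon$. For $d=0$, take the singletons in a large space with the uniform measure. In the step, we may assume that $\varepsilon<1/2$ is rational.

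Consider any colouring~$\gamma$ of $\mathbb Q\cap(\varepsilon^2,\varepsilon)$. Either the first colour is dense in $(\varepsilon^2,\varepsilon)$ or the second colour is assumed by all rationals in some subinterval. So Proposition~\ref{prop:config} yields a $d$-dense configuration such that $\gamma$ is constant on its parameters. This property of~$\gamma$ depends on finitely many values only. Since the space of colourings is compact, there is a finite list of $d$-dense configurations such that every~$\gamma$ is constant on the parameters of one of them. Let $Q$ be the finite set of all parameters that occur in this list, and let $B$ be the product of the underlying spaces. We apply Theorem~\ref{thm:hdr} to~$B$ and the spaces $P_x$ for $x\in Q$. On the resulting space~$C$, we consider the family~$\mathcal K$ of all sets with measure~$\varepsilon$.

To see that $\mathcal K$ is $(d+1)$-dense, let $c$ be a colouring of~$[\mathcal K]^2$. Each morphism $C\to P_x$ has the form $z\mapsto(\chi_U(z),\chi_V(z))$ for distinct $U,V\in\mathcal K$. We give it the colour $c(\{U,V\})$. By the choice of~$C$, there are a morphism $\pi:C\to B$ and a colouring~$\gamma$ of~$Q$ such that $\rho\circ\pi$ has colour~$\gamma(x)$ for any morphism $\rho:B\to P_x$ with $x\in Q$. From our list, pick a configuration $J_0,\ldots,J_{r-1}\subseteq B'$ such that $\gamma$ is constant on its parameters~$x_{ij}$. Let $\lambda:B\to B'$ be the projection and put
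\begin{equation*}
J_i'=(\lambda\circ\pi)^{-1}(J_i)\in\mathcal K.
\end{equation*}
For $i<j$, the pair $\{J_i',J_j'\}$ has the colour of the morphism $(\rho_{ij}\circ\lambda)\circ\pi$, which is~$\gamma(x_{ij})$. Thus the sets~$J_i'$ form a homogeneous family. The latter is $d$-dense, as $J_i\mapsto J_i'$ is an injection that preserves covers.
\end{proof}

From now on, $\mu$ is the uniform measure on Cantor space~$2^\omega$. We identify clopen sets with canonical numerical codes.

\begin{corollary}\label{cor:clopen}
There is a computable sequence of families~$V_n$ on~$2^\omega$, given as finite lists, such that $V_n$ is $n$-dense and consists of clopen sets with measure at most~$2^{-n-2}$.
\end{corollary}
\begin{proof}
Take an $n$-dense and $2^{-n-3}$-small family on an ordered space~$\Omega$. By approximating the weights with dyadic rationals, we find a continuous surjection $2^\omega\to\Omega$ such that the preimage of each point has at most twice the measure of that point. The preimages of the sets in our family have the required properties. As these properties are decidable, we can find~$V_n$ by search.
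\end{proof}

\section{Traces and domination}\label{sect:traces}

In this section, we introduce the property that will be maintained throughout the construction of our model. We show that it is incompatible with $2$-randomness and that it can be preserved when we add paths through binary trees.

Let us fix families~$V_n$ as in Corollary~\ref{cor:clopen}. Write $W^X_e$ for the $e$-th set that is computably enumerable in~$X$ (abbreviated as $X$-c.\,e.), and put
\begin{equation*}
W^X_{e,n}=\{v\in V_n\,|\,\langle n,v\rangle\in W^X_e\}.
\end{equation*}
When $n$ is the Cantor code of~$(e,d)$, we define $\alpha_s(n)$ as the least element of~$V_n$ that has not entered~$W^\emptyset_{e,n}$ by stage~$s$. If there is no such element, we take the largest element of~$V_n$. The values $\alpha_s(n)$ are computable and do not decrease with~$s$. They thus reach a limit $\alpha(n)\in V_n$ after fewer than $|V_n|$ changes. The following adapts the familiar notion of trace (see, e.\,g.,~\cite{terwijn-zambella}), where we bound density rather than cardinality.

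\begin{definition}
A trace is a sequence of families $T_n\subseteq V_n$ such that $\alpha(n)\in T_n$ holds for all~$n$. It is $d$-sparse if no~$T_n$ is $d$-dense, and it is sparse if it is $d$-sparse for some~$d$. We call $X\subseteq\mathbb N$ tame if no sparse trace is uniformly $X$-c.\,e.
\end{definition}

Tameness is closed downwards under Turing reducibility. By Lemma~\ref{lem:dense}, a $d$-sparse trace is $d'$-sparse for any $d'\geq d$. We have chosen~$\alpha$ to ensure the following.

\begin{lemma}\label{lem:empty-tame}
The empty set is tame.
\end{lemma}
\begin{proof}
Assume that the sets $W^\emptyset_{e,n}$ for $n\in\mathbb N$ form a trace. Given~$d$, let $n\geq d$ be the code of~$(e,d)$. By the definition of~$\alpha$, we can only have $\alpha(n)\in W^\emptyset_{e,n}$ when $W^\emptyset_{e,n}$ is all of~$V_n$. As the latter is $d$-dense, the trace is not $d$-sparse.
\end{proof}

Recall that a Demuth test is a sequence of effectively open sets such that the $n$-th set has measure at most~$2^{-n}$ and an index that can be computably approximated with a computable bound on the number of changes. A set is Demuth random if it lies in only finitely many members of each such test. Every $2$-random set is Demuth random. By construction, the sets $\alpha(n)$ form a Demuth test.

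\begin{lemma}\label{lem:not-random}
If $Z$ is tame, we have $Z\in\alpha(n)$ for infinitely many~$n$. In particular, $Z$ is neither Demuth random nor $2$-random.
\end{lemma}
\begin{proof}
Assume that $Z\notin\alpha(n)$ holds for all $n\geq n_0$. We get a $Z$-computable trace if we put $T_n=\{v\in V_n\,|\,Z\notin v\}$ for $n\geq n_0$ and $T_n=\{\alpha(n)\}$ for $n<n_0$. None of these families covers, so that the trace is $0$-sparse.
\end{proof}

We say that $g$ dominates~$f$ if $f(s)\leq g(s)$ holds for all~$s$. The next result shows that a sparse trace can be recovered from any function that grows fast enough.

\begin{proposition}\label{prop:domination}
If $Y$ is not tame, it computes a function~$f$ such that no function that dominates~$f$ is computable from a tame set.
\end{proposition}
\begin{proof}
Let $(T_n)$ be a $d$-sparse trace that is uniformly $Y$-c.\,e. Define $f(s)$ as the least $t\geq s$ such that $\alpha_t(n)$ has entered~$T_n$ by stage~$t$ for every $n\leq s$. Such a stage exists because we have $\alpha(n)\in T_n$. For any~$g$ that dominates~$f$, we consider the uniformly $g$-c.\,e.\ sets
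\begin{equation*}
T^g_n=\{v\in V_n\,|\,\text{there is an $s\geq n$ with $\alpha_t(n)=v$ for all $t\in[s,g(s)]$}\}.
\end{equation*}
We have $\alpha(n)\in T^g_n$, as the approximations are eventually constant. When $s$ witnesses $v\in T^g_n$, we can invoke $s\leq f(s)\leq g(s)$ to get $v=\alpha_{f(s)}(n)\in T_n$. This yields $T^g_n\subseteq T_n$, so that $(T^g_n)$ is a $d$-sparse trace.
\end{proof}

\begin{corollary}\label{cor:wkl}
If $X$ is tame, any infinite $X$-computable tree over a finite alphabet has a path~$h$ such that $X\oplus h$ is tame.
\end{corollary}
\begin{proof}
The relativized hyperimmune-free basis theorem~\cite{jockusch-soare} provides a path~$h$ such that each function computable from $X\oplus h$ is dominated by one that is computable from~$X$. We conclude by Proposition~\ref{prop:domination}.
\end{proof}

\section{A model without $2$-random sets}\label{sect:model}

In this section, we show that Ramsey's theorem for pairs preserves tameness, and we derive the separation~(\ref{eq:main}). Following P.~Cholak, Jockusch and Slaman~\cite{cjs}, we first make a given colouring stable and then apply the pigeonhole principle to its limit. Both steps use variants of Mathias forcing.

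Until further notice, we fix a tame set~$X$. A reservoir is an infinite $Y\subseteq\mathbb N$ such that $X\oplus Y$ is tame. We reserve the letters $E$ and $F$ for finite subsets of~$\mathbb N$. Let us write $F<Y$ when each element of~$F$ is below each element of~$Y$, and put $Y/F=\{y\in Y\,|\,F<\{y\}\}$. By $W_{e,n}(F)$ we denote the set of elements that enter $W^{X\oplus F}_{e,n}$ by a computation with running time and oracle queries below~$\max F$ (where $\max\emptyset=0$). This finite set can be computed from~$X$, uniformly in $e,n$ and~$F$. For $F<E$ we have $W_{e,n}(F)\subseteq W_{e,n}(F\cup E)$. When $G$ is infinite, $W^{X\oplus G}_{e,n}$ is the union of the sets $W_{e,n}(F)$ over the finite initial segments~$F$ of~$G$.

\begin{definition}
Consider a reservoir~$Y$ and a set $F<Y$. We say that $(F,Y)$ secures $(e,d)$ if there is an~$n$ for which one of the following holds:
\begin{enumerate}[label=(\roman*)]
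\item the family $W_{e,n}(F)$ is $d$-dense,
\item we have $\alpha(n)\notin W_{e,n}(F\cup E)$ for all $E\subseteq Y$.
\end{enumerate}
\end{definition}

Assume that this is the case and that $G$ is infinite with $F\subseteq G\subseteq F\cup Y$. Then the sets $W^{X\oplus G}_{e,n}$ for $n\in\mathbb N$ do not form a $d$-sparse trace. When there are no constraints on the elements of~$G$, it is not hard to secure a given pair.

\begin{lemma}\label{lem:mathias}
For any reservoir~$Y$, any $F<Y$ and all $e,d\in\mathbb N$, there is an $E\subseteq Y$ such that $(F\cup E,Y/E)$ secures~$(e,d)$.
\end{lemma}
\begin{proof}
Assume that there is no such~$E$. Given~$n$, we start with $E_0=\emptyset$. When $E_t$ has been defined, we search for an $E'\subseteq Y/E_t$ with
\begin{equation*}
W_{e,n}(F\cup E_t)\subsetneq W_{e,n}(F\cup E_t\cup E')
\end{equation*}
and put $E_{t+1}=E_t\cup E'$. As $V_n$ is finite, there is a last set~$E_m$ that becomes defined. The families $T_n=\bigcup_t W_{e,n}(F\cup E_t)=W_{e,n}(F\cup E_m)$ are uniformly c.\,e.\ in $X\oplus Y$. Since $(F\cup E_m,Y/E_m)$ does not secure $(e,d)$, the family~$T_n$ is not $d$-dense, and some $E'\subseteq Y/E_m$ satisfies $\alpha(n)\in W_{e,n}(F\cup E_m\cup E')$. The last family is equal to~$T_n$, because the final search does not succeed. So $(T_n)$ is a $d$-sparse trace, even though $X\oplus Y$ is tame.
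\end{proof}

\begin{proposition}\label{prop:coh}
For any $X$-computable colouring~$f$ of $[\mathbb N]^2$, there is an infinite set~$G$ such that $X\oplus G$ is tame and $\lim_{y\in G}f(\{x,y\})$ exists for all~$x$.
\end{proposition}
\begin{proof}
We build a sequence of pairs $(F,Y)$ with $F<Y$ and infinite $Y\leq_TX$, starting with $(\emptyset,\mathbb N)$. Step~$x$ consists of three actions. First, we use Lemma~\ref{lem:mathias} to secure the pair~$(e,d)$ with code~$x$. Secondly, we move the least element of~$Y$ into~$F$. Finally, we replace~$Y$ by an infinite set of the form $\{y\in Y\,|\,y>x\text{ and }f(\{x,y\})=i\}$. The union~$G$ of the finite sets~$F$ is as required.
\end{proof}

We now fix a colouring $f:\mathbb N\to\{0,1\}$ of arbitrary complexity. As in work of D.~Dzhafarov and Jockusch~\cite{dzhafarov-jockusch}, which builds on that of D.~Seetapun and Slaman~\cite{seetapun-slaman}, we construct homogeneous sets for both colours at once. A condition is a triple $(F_0,F_1,Y)$ of sets $F_i\subseteq f^{-1}(i)$ and a reservoir~$Y$ with $F_0\cup F_1<Y$. It is extended by a condition $(F_0',F_1',Y')$ if we have $Y'\subseteq Y$ and $F_i\subseteq F_i'\subseteq F_i\cup Y$ for $i<2$.

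The next lemma is the place where density is needed. In its proof, we enumerate candidates for~$\alpha(n)$, each of which comes with its own guess about~$f$. We compare the guesses on their common refinement, a device that is also central to Liu's arguments~\cite{liu12,liu15}. Here the comparison produces a colouring of pairs of candidates.

\begin{lemma}\label{lem:pigeon}
For all $e_0,e_1,d\in\mathbb N$, each condition $(F_0,F_1,Y)$ has an extension $(F_0',F_1',Y')$ such that $(F_i',Y')$ secures $(e_i,d)$ for some~$i<2$.
\end{lemma}
\begin{proof}
We assume that there is no such extension and construct a $(d+2)$-sparse trace that is uniformly c.\,e.\ in $X\oplus Y$. This is impossible, as $Y$ is a reservoir. The construction is uniform in~$n$, which we now fix. Let us abbreviate $N=|V_n|$ and $W_i(E)=W_{e_i,n}(F_i\cup E)$. For $i<2$ and $E\subseteq Y\cap f^{-1}(i)$, our assumption has the following consequences:
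\begin{enumerate}[label=(\alph*)]
\item the family $W_i(E)$ is not $d$-dense,
\item each reservoir $Y'\subseteq Y/E$ has a subset~$E'$ with $\alpha(n)\in W_i(E\cup E')$.
\end{enumerate}
Indeed, if one of these were false, we would get the desired extension by adding~$E$ to~$F_i$ and passing to the reservoir $Y/E$ or~$Y'$, respectively.

By a certificate at $a\in\mathbb N$, we mean a triple $(v,g,b)$ of a set $v\in V_n$, a function $g:Y\cap[0,a)\to\{0,1\}$ and a number $b>a$ with the following properties:
\begin{enumerate}[label=(\roman*)]
\item for $i<2$ and $E\subseteq g^{-1}(i)$, the family $W_i(E)$ is not $d$-dense,
\item each $h:Y\cap[a,b)\to\{0,1\}^N$ admits a $\sigma\in\{0,1\}^N$ such that, for all $i<2$ and $E\subseteq g^{-1}(i)$, there is an $E'\subseteq h^{-1}(\sigma)$ with $v\in W_i(E\cup E')$.
\end{enumerate}
These properties do not mention~$f$ or~$\alpha$ and can be decided with oracle $X\oplus Y$.

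\begin{claim}
At each $a\in\mathbb N$, there is a certificate with first component~$\alpha(n)$.
\end{claim}

To prove the claim, put $v=\alpha(n)$ and let $g$ be the restriction of~$f$ to $Y\cap[0,a)$. Then~(i) holds by~(a). Assume that~(ii) fails for all $b>a$. The functions~$h$ that witness this failure are closed under restriction to initial segments of their domains. They thus form an infinite tree over the alphabet $\{0,1\}^N$, which is computable from $X\oplus Y$. Corollary~\ref{cor:wkl} yields a path
\begin{equation*}
h:Y\cap[a,\infty)\to\{0,1\}^N
\end{equation*}
such that $X\oplus Y\oplus h$ is tame. Some fibre $Y'=h^{-1}(\sigma)$ is infinite and hence a reservoir. For each of the finitely many pairs $(i,E)$ with $E\subseteq g^{-1}(i)$, we get a set $E'\subseteq Y'$ from~(b). When $b$ lies above all these sets, the restriction of~$h$ to $Y\cap[a,b)$ does not witness the failure of~(ii). This contradiction establishes the claim.

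We now enumerate~$T_n$, starting with $a_0=0$. Given $a_t$ and $v_0,\ldots,v_{t-1}$, we search for a certificate $(v_t,g_t,a_{t+1})$ at~$a_t$ such that $v_t$ is different from $v_0,\ldots,v_{t-1}$. If one is found, we put~$v_t$ into~$T_n$ and continue. This results in a family $T_n=\{v_t\,|\,t<m\}$ with $m\leq N$. As the search at~$a_m$ does not succeed, the claim ensures $\alpha(n)\in T_n$.

It remains to show that $T_n$ is not $(d+2)$-dense. For $t<u<m$, the function~$g_u$ is defined on $Y\cap[a_t,a_{t+1})$. So for each $t<m$ we can consider
\begin{equation*}
h_t:Y\cap[a_t,a_{t+1})\to\{0,1\}^N\quad\text{with}\quad h_t(x)(u)=\begin{cases}
g_u(x) & \text{if $t<u<m$},\\
0 & \text{otherwise}.
\end{cases}
\end{equation*}
Let $\sigma_t$ be provided by property~(ii) of the $t$-th certificate, and put $C_t=h_t^{-1}(\sigma_t)$. We define a colouring of $[T_n]^2$ by setting $c(\{v_t,v_u\})=\sigma_t(u)$ for $t<u$. This yields
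\begin{equation}\label{eq:cells}
C_t\subseteq g_u^{-1}(i)\quad\text{when $t<u<m$ and $c(\{v_t,v_u\})=i$}.
\end{equation}
Consider a family $\mathcal H=\{v_{t(0)},\ldots,v_{t(l)}\}$ with $t(0)<\ldots<t(l)$ that is homogeneous with colour~$i$. By recursion on $j\leq l$, we find sets
\begin{equation*}
E_j\subseteq\textstyle\bigcup_{k<j}C_{t(k)}\quad\text{with}\quad\{v_{t(k)}\,|\,k<j\}\subseteq W_i(E_j).
\end{equation*}
Note that the first inclusion entails $E_j\subseteq g_{t(j)}^{-1}(i)$, due to~(\ref{eq:cells}). We begin with $E_0=\emptyset$. In the step, the choice of $\sigma_{t(j)}$ gives an $E'\subseteq C_{t(j)}$ with $v_{t(j)}\in W_i(E_j\cup E')$. In view of $E_j<E'$, we can put $E_{j+1}=E_j\cup E'$. At the end, we have
\begin{equation*}
\mathcal H\backslash\{v_{t(l)}\}\subseteq W_i(E_l)\quad\text{and}\quad E_l\subseteq g_{t(l)}^{-1}(i).
\end{equation*}
By property~(i) of the certificate with index~$t(l)$, the family $\mathcal H\backslash\{v_{t(l)}\}$ is not $d$-dense. The members of~$V_n$ have measure at most~$1/4$, so that no two of them cover. Part~(c) of Lemma~\ref{lem:dense} thus shows that $\mathcal H$ is not $(d+1)$-dense. As the empty family is not $(d+1)$-dense either, $c$ witnesses that $T_n$ is not $(d+2)$-dense.
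\end{proof}

\begin{proposition}\label{prop:pigeon}
For any colouring $f:\mathbb N\to\{0,1\}$ and any infinite $Y\leq_TX$, there is an infinite $G\subseteq Y$ such that $f$ is constant on~$G$ and $X\oplus G$ is tame.
\end{proposition}
\begin{proof}
We may assume that $f$ takes both values on each reservoir contained in~$Y$, since there is nothing to show otherwise. Starting with $(\emptyset,\emptyset,Y)$, we build a sequence of conditions in which each extends the previous one. In the step that corresponds to a triple $(e_0,e_1,d)$, we first apply Lemma~\ref{lem:pigeon}. We then add one element of the reservoir to each of the sets~$F_i$ and pass to a tail of the reservoir. In the limit, we obtain infinite sets $G_i\subseteq Y\cap f^{-1}(i)$.

Assume that neither $X\oplus G_0$ nor $X\oplus G_1$ is tame. We then have indices $e_0,e_1$ and a common~$d$ such that the sets $W^{X\oplus G_i}_{e_i,n}$ for $n\in\mathbb N$ form a $d$-sparse trace for both $i<2$. But this was excluded in the step for $(e_0,e_1,d)$.
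\end{proof}

We no longer keep~$X$ fixed and combine the two propositions.

\begin{corollary}\label{cor:rt}
If $X$ is tame, any $X$-computable colouring~$f$ of $[\mathbb N]^2$ has an infinite homogeneous set~$H$ such that $X\oplus H$ is tame.
\end{corollary}
\begin{proof}
Take $G$ as in Proposition~\ref{prop:coh}. We apply Proposition~\ref{prop:pigeon} over the tame set $X\oplus G$. This yields an infinite $G'\subseteq G$ and an $i<2$ such that $X\oplus G\oplus G'$ is tame and $\lim_{y\in G}f(\{x,y\})=i$ holds for all $x\in G'$. With oracle $X\oplus G'$, we can compute an infinite homogeneous $H\subseteq G'$ by searching, in each step, for a larger element that has colour~$i$ with all previous ones.
\end{proof}

All ingredients for our main result are now in place.

\begin{theorem}\label{thm:main}
There is an $\omega$-model~$\mathcal M$ of $\WKL+\RT$ with the following properties:
\begin{enumerate}[label=(\alph*)]
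\item No set in~$\mathcal M$ is Demuth random or $2$-random.
\item There is a computable sequence of clopen sets $U_s\subseteq2^\omega$ with $\mu(U_s)\geq1/2$ such that each $Z\in\mathcal M$ lies in only finitely many~$U_s$.
\end{enumerate}
\end{theorem}
\begin{proof}
We construct tame sets $X_0\leq_TX_1\leq_T\ldots$, where Lemma~\ref{lem:empty-tame} allows us to start with $X_0=\emptyset$. Assume that $m$ is the code of~$(j,e)$, so that we have $j\leq m$. If program~$e$ with oracle~$X_j$ computes an infinite binary tree or a colouring of~$[\mathbb N]^2$, we use Corollary~\ref{cor:wkl} or~\ref{cor:rt} to find a path or an infinite homogeneous set~$H$ such that $X_{m+1}=X_m\oplus H$ is tame. Otherwise, we put $X_{m+1}=X_m$. The sets that are computable from some~$X_m$ form an $\omega$-model~$\mathcal M$ of $\WKL+\RT$. All of them are tame, so that~(a) holds by Lemma~\ref{lem:not-random}.

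For~(b), we put
\begin{equation*}
U_s=2^\omega\,\backslash\,\textstyle\bigcup_{n\leq s}\alpha_s(n).
\end{equation*}
This set has measure at least $1-\sum_n2^{-n-2}=1/2$. Given $Z\in\mathcal M$, Lemma~\ref{lem:not-random} provides an~$n$ with $Z\in\alpha(n)$. For large~$s$, we have $\alpha_s(n)=\alpha(n)$ and thus $Z\notin U_s$.
\end{proof}

From the viewpoint of~$\mathcal M$, the characteristic functions of the sets~$U_s$ are continuous, bounded by one and convergent to zero at every point, while all their integrals are at least~$1/2$. In view of the equivalences from~\cite{adr}, we can record the following.

\begin{corollary}
None of the principles $\DCT$, $\WWKL$ and $\RAN$ is provable in $\WKL+\RT$. This remains true when we add induction for all formulas and Ramsey's theorem for pairs with an arbitrary finite number of colours.
\end{corollary}
\begin{proof}
Each of the three principles implies that there is a $2$-random set. Since $2$-randomness is an arithmetical property, they all fail in the model from Theorem~\ref{thm:main}. Any $\omega$-model satisfies full induction. If it satisfies~$\RT$, one obtains the version for more colours by induction on their number.
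\end{proof}

As the rainbow Ramsey theorem for pairs follows from~$\RT$ (see~\cite{csima-mileti}), we also learn that it remains strictly weaker than~$\RAN$ over~$\WKL$.

\begin{remark}
Proposition~\ref{prop:pigeon} puts no restriction on the complexity of~$f$. With additional steps in the construction, we can thus ensure that $\mathcal M$ contains an infinite homogeneous set for each colouring $\mathbb N\to\{0,1\}$ that is arithmetical in a member of~$\mathcal M$. Also, the definition of~$\alpha$ and all subsequent arguments can be relativized. So any set~$X$ lies in an $\omega$-model of $\WKL+\RT$ in which no set is $2$-random relative to~$X$.
\end{remark}

\section{Sets that are almost $2$-random}\label{sect:almost}

In this section, we prove the complexity bound~(\ref{eq:almost}) from the introduction. The argument is independent of the previous sections. Its main point is that one application of Ramsey's theorem shrinks a trace to logarithmic size. We use the classical bound of P.~Erd\H{o}s~\cite{erdos47}, by which the pairs from a set of size $q\geq2$ admit a colouring without homogeneous sets of size above $2\log q$. Let us call a tree $q$-branching, for a function~$q$, if each node of length~$j$ has at most $q(j)$ immediate successors.

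\begin{lemma}\label{lem:shrink}
Consider an $\omega$-model~$\mathcal M$ of $\RCA+\RT$, a set $X\in\mathcal M$ and a computable function~$q$ with values $q(j)\geq2$. Assume that $\beta\leq_TX'$ is a path through a $q$-branching tree $T\subseteq\mathbb N^{<\omega}$ that is $X$-c.\,e. For some $H\in\mathcal M$, it is then a path through a $\lfloor2\log q\rfloor$-branching subtree of~$T$ that is c.\,e.\ in $X\oplus H$.
\end{lemma}
\begin{proof}
By the limit lemma, $\beta$ is the pointwise limit of uniformly $X$-computable functions~$\beta_u$. Let $\tau_s$ be the initial segment $\beta_u[s]$ of length~$s$ for the least $u\geq s$ such that this sequence has entered~$T$ by stage~$u$. Then each initial segment of~$\beta$ is an initial segment of almost all~$\tau_s$.

For each~$j$, we search for a colouring~$c_j$ of the pairs from $\{0,\ldots,q(j)-1\}$ that has no homogeneous set of size above $2\log q(j)$. Number the immediate successors of each node of~$T$ in the order of their enumeration, starting with zero. We define an $X$-computable colouring~$f$ of $[\mathbb N]^2$ as follows. If one of $\tau_s$ and $\tau_t$ extends the other, put $f(\{s,t\})=0$. Otherwise, their longest common initial segment has some length~$j$, and they pass through immediate successors of it with numbers $a\neq b$. In this case, put $f(\{s,t\})=c_j(\{a,b\})$.

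Let $H\in\mathcal M$ be infinite and homogeneous for~$f$. The initial segments of the sequences $\tau_s$ with $s\in H$ form a subtree of~$T$ that is c.\,e.\ in $X\oplus H$ and has $\beta$ as a path. For any node of length~$j$, the numbers of its immediate successors in this subtree form a homogeneous set for~$c_j$.
\end{proof}

We apply the lemma to a function that lists the compressible strings. For a set~$B$ of binary strings, $[B]$ denotes the open set of their infinite extensions.

\begin{theorem}\label{thm:almost}
Let $\mathcal M$ be an $\omega$-model of $\WKL+\RT$. For any $X\in\mathcal M$ and $k\in\mathbb N$, there is a $Z\in\mathcal M$ such that $K^{X'}(Z[n])\geq n-\log^{(k)}n$ holds for almost all~$n$.
\end{theorem}
\begin{proof}
Put $t_0=1$ and $t_{j+1}=2^{t_j}$. Let $Q_j$ consist of all sets~$B$ of binary strings of length $t_{j+k+1}$ that satisfy $\mu([B])\leq2^{-t_j}$. We have $|Q_j|\leq t_{j+k+3}$. Let $B_j$ be the set of strings of that length that have an initial segment~$\sigma$ with $K^{X'}(\sigma)<|\sigma|-t_j$ (possibly the string itself). Kraft's inequality yields $B_j\in Q_j$. As the sets~$B_j$ are uniformly $X'$-c.\,e., the functions
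\begin{equation*}
\beta\in\textstyle\prod_jQ_j\quad\text{with}\quad B_j\subseteq\beta(j)\text{ for all }j
\end{equation*}
form a non-empty and computably bounded $\Pi^0_1$-class relative to~$X'$. Any $\omega$-model of~$\RT$ satisfies the cohesive principle (see~\cite{cjs}). By a theorem of Jockusch and F.~Stephan~\cite{jockusch-stephan}, it follows that some $Y\in\mathcal M$ has a jump of PA-degree relative to~$X'$. So our class has a member $\beta\leq_TY'$.

We start with the computable tree of all finite sequences~$\tau$ with $\tau(j)\in Q_j$ for $j<|\tau|$, where the branching is bounded by $q(j)=t_{j+k+3}$. For large~$i$, we have
\begin{equation*}
2\log(2\log t_i)=2+2t_{i-2}\leq t_{i-1}.
\end{equation*}
After $2(k+3)$ applications of Lemma~\ref{lem:shrink}, we thus get a subtree~$T$ with path~$\beta$ that is c.\,e.\ in a member of~$\mathcal M$ and in which nodes of sufficiently large length~$j$ have at most~$t_j$ immediate successors. In view of $\prod_{i\leq j}t_i\leq t_j^2$, there is a constant~$c$ such that $T$ has at most $c\cdot t_j^2$ nodes of length $j+1$. The sets
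\begin{equation*}
O_j=\textstyle\bigcup\big\{[\tau(j)]\,\big|\,\tau\in T\text{ and }|\tau|=j+1\big\}
\end{equation*}
satisfy $[B_j]\subseteq O_j$ and $\mu(O_j)\leq c\cdot t_j^2\cdot2^{-t_j}$. For a suitable~$j_0$, the union $\bigcup_{j\geq j_0}O_j$ has measure below one. It is effectively open relative to a member of~$\mathcal M$. Hence weak K\H{o}nig's lemma provides a $Z\in\mathcal M$ in its complement. For $j\geq j_0$ and $t_{j+k}\leq n\leq t_{j+k+1}$, we can use $Z\notin[B_j]$ to infer
\begin{equation*}
K^{X'}(Z[n])\geq n-t_j=n-\log^{(k)}t_{j+k}\geq n-\log^{(k)}n,
\end{equation*}
as the theorem claims.
\end{proof}

\begin{remark}
The iterated logarithm in Theorem~\ref{thm:almost} cannot be replaced by an arbitrary computable function that is non-decreasing and unbounded. To see this, pick a computable and strictly increasing~$l$ such that each member of~$V_n$ is generated by strings of length~$l(n)$. At most $2^{l(n)-n}$ of these strings belong to~$\alpha(n)$. Relative to~$\emptyset'$, each of them can be described by~$n$ and its position among them, which takes at most $l(n)-n+O(\log n)$ bits. For any~$Z$ in the model from Theorem~\ref{thm:main}, Lemma~\ref{lem:not-random} thus yields $K^{\emptyset'}(Z[l(n)])<l(n)-n/2$ for infinitely many~$n$.
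\end{remark}

\end{document}
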